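\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\title{A short proof of the polynomial K\"uhn--Osthus theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, for every graph $H$, graphs with no $K_{s,s}$ subgraph and no induced subdivision of $H$ have average degree bounded by a polynomial in $s$. This theorem is due to Bourneuf, Buci\'c, Cook and Davies and, independently, to Gir\~ao and Hunter. Their proofs regularise the graph and then treat an almost regular case and a very unbalanced case separately. Ours has no regularisation and no such cases. It consists of a count of pairs of vertices with few common neighbours, followed by one random choice of the branch vertices. The only result it quotes is Mader's theorem that large average degree forces a subdivision of a large clique. For $|H|\ge 3$ it gives the explicit bound $(3s)^{8|H|^2}$.
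\end{abstract}

\section{Introduction}

Call a graph \emph{$K_{s,s}$-subgraph-free} if none of its subgraphs, induced or not, is isomorphic to $K_{s,s}$. To \emph{subdivide} a graph is to turn its edges into internally disjoint paths with the same ends. K\"uhn and Osthus \cite{KO} showed in 2004 that a $K_{s,s}$-subgraph-free graph whose average degree is large enough in terms of $s$ and $H$ contains an induced subdivision of $H$. Bonamy, Bousquet, Pilipczuk, Rz\k{a}\.zewski, Thomass\'e and Walczak \cite{BBPRTW} conjectured that a polynomial in $s$ is large enough. After the case of trees was settled by Scott, Seymour and Spirkl \cite{SSS}, and an exponential bound was found by Du, Gir\~ao, Hunter, McCarty and Scott \cite{DGHMS}, the conjecture was proved by Bourneuf, Buci\'c, Cook and Davies \cite{BBCD} and independently by Gir\~ao and Hunter \cite{GH}. We give a short proof of their theorem, in the following explicit form.

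\begin{theorem}\label{thm:main}
Let $H$ be a graph, let $h=\max\{|H|,3\}$ and let $s$ be a positive integer. Every $K_{s,s}$-subgraph-free graph with average degree at least $(3s)^{8h^2}$ contains an induced proper subdivision of $H$.
\end{theorem}

For comparison, the bound in \cite{GH} is $s^{500h^2}$ for large $s$, and it is shown there that an exponent of order $h^2$ is necessary for proper subdivisions of $K_h$. As observed in \cite{BBCD}, the theorem has the following consequence for colouring.

\begin{corollary}\label{cor:chi}
For all positive integers $k,\ell$, the chromatic number of a graph with no induced subdivision of $K_{k,\ell}$ is bounded by a polynomial in its clique number.
\end{corollary}

The proofs in \cite{BBCD,GH} rest on a regularisation lemma, which produces either an almost regular induced subgraph or a very unbalanced pair of sets with many edges between them. Each outcome then needs its own argument. In \cite{BBCD} these arguments use an induced K\H{o}v\'ari--S\'os--Tur\'an theorem, a theorem on induced bipartite subgraphs of triangle-free graphs, and two results from \cite{KO}, one being the case $s=2$. Hunter, Milojevi\'c, Sudakov and Tomon later improved the exponent to $O(|H|)$ for bipartite $H$ \cite{HMST1}, and gave a reduction to $C_4$-subgraph-free graphs and small dense graphs \cite{HMST2}. Recently Hunter, Milojevi\'c, Morawski and Sudakov \cite{HMMS} obtained nearly optimal bounds when the forbidden biclique is fixed and $h$ grows, again starting from the split into almost regular and unbalanced graphs. We do not recover these refinements. Our aim is to show that Theorem~\ref{thm:main} needs neither this split nor a reduction to $C_4$-subgraph-free graphs.

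Say that two distinct vertices form a \emph{$t$-light pair} if they are non-adjacent and have at most $t$ common neighbours. Our main tool says that such pairs are plentiful in every large set.

\begin{theorem}\label{thm:light}
Let $h\ge3$ and $s\ge 2$ be integers and let $t=(3s)^{h^2}$. Let $G$ be a $K_{s,s}$-subgraph-free graph with no induced $1$-subdivision of $K_h$. Then every set $U$ of at least $t$ vertices of $G$ contains at least $|U|^2/t$ pairs that are $t$-light.
\end{theorem}

Given this, we choose a sparse random set of vertices, and join light pairs in it through common neighbours of low degree. After some deletions, what remains is an induced $1$-subdivision of a graph of large average degree. Only the subdividing vertices need to have low degree, and this is why no regularisation is required.

\medskip\noindent
\textbf{Remark.} Several ingredients are borrowed. Counting light pairs in neighbourhoods comes from work of Conlon and Lee \cite{CL}, Janzer \cite{Janzer}, and Conlon, Janzer and Lee \cite{CJL} on extremal numbers of subdivisions. Lemmas~\ref{lem:swallow} and~\ref{lem:transversal} are, up to constants, in \cite[Section~2]{HMST1}, and the proof of Theorem~\ref{thm:light} is a counting version of the embedding arguments there and in \cite{GH}. Looking for an induced $1$-subdivision of a graph of large average degree is the strategy of \cite{KO}. Random sampling of its branch vertices is used, after preliminary reductions, in \cite{KO,DGHMS,HMMS}, and making a sample independent by means of an orientation is as in \cite[Section~3]{BBCD}. Closest to our argument is the unbalanced case of \cite{HMMS}, which also asks whether neighbourhoods contain light pairs. What is new, as far as we know, is Theorem~\ref{thm:sample}: with enough light pairs, a single sampling works whatever the degree sequence.

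\medskip\noindent
\textbf{Organisation.} Section~\ref{sec:light} contains the proof of Theorem~\ref{thm:light}, and Section~\ref{sec:sample} the sampling argument. In Section~\ref{sec:subdivisions} we combine them to obtain Theorem~\ref{thm:main} and Corollary~\ref{cor:chi}.

\medskip\noindent
\textbf{Notation.} Graphs are finite and simple. We write $|G|$, $e(G)$ and $d(G)$ for the order, number of edges and average degree of $G$, and $G[X]$ for its subgraph induced on $X$. The neighbourhood of $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$. A subdivision is \emph{proper} if all its paths have length at least two, and is the \emph{$1$-subdivision} if they all have length exactly two. When $t$ is understood, we shorten $t$-light to \emph{light}.

\section{Light pairs}\label{sec:light}

In this section we prove Theorem~\ref{thm:light}. Throughout, $G$ is $K_{s,s}$-subgraph-free and $q=3s$. Say that a vertex $v$ \emph{swallows} a set $X\subseteq V(G)$ if $|X\setminus N[v]|<|X|/q$. The absence of $K_{s,s}$ is used only through the next lemma.

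\begin{lemma}\label{lem:swallow}
If $|X|\ge q$, then fewer than $s$ vertices swallow $X$.
\end{lemma}

\begin{proof}
Suppose that $S$ is a set of $s$ vertices that swallow $X$. Then more than $|X|-s|X|/q\ge 2s$ vertices of $X$ lie in $N[v]$ for every $v\in S$. At least $s$ of them are outside $S$, and with $S$ they form a $K_{s,s}$.
\end{proof}

This lets us choose independent sets greedily.

\begin{lemma}\label{lem:transversal}
Let $X_1,\dots,X_k\subseteq V(G)$ be sets of size at least $q^{k-1}$, not necessarily disjoint. Then there are distinct, pairwise non-adjacent vertices $v_1,\dots,v_k$ with $v_i\in X_i$ for each $i$.
\end{lemma}

\begin{proof}
The case $k=1$ is clear. For $k\ge2$ we have $|X_k|\ge (k-1)s$, so by Lemma~\ref{lem:swallow} some $v_k\in X_k$ swallows none of $X_1,\dots,X_{k-1}$. Apply induction to the sets $X_i\setminus N[v_k]$ with $i<k$.
\end{proof}

The idea for Theorem~\ref{thm:light} is that, if light pairs were rare, then $h$ random vertices of $U$ would have a positive chance of being the branch vertices of an induced $1$-subdivision of $K_h$.

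\begin{proof}[Proof of Theorem~\ref{thm:light}]
Suppose that $U$ contains fewer than $|U|^2/t$ light pairs. Let $x_1,\dots,x_h$ be a uniformly random sequence of distinct vertices of $U$. Put $r=q^{h-1}\le |U|$. By Lemma~\ref{lem:transversal}, every $r$-subset of $U$ contains an independent set of size $h$. A random $h$-subset of a random $r$-subset of $U$ is uniformly distributed, so
\begin{equation}\label{eq:independent}
\mathbb{P}\big[\{x_1,\dots,x_h\}\text{ is independent}\big]\ge \binom rh^{-1}\ge r^{-h}=\frac{q^h}{t}.
\end{equation}

For $i<j$, let
\[
W_{ij}=\big(N(x_i)\cap N(x_j)\big)\setminus\bigcup_{\ell\ne i,j}N[x_\ell],
\]
and let $\mathcal{E}_{ij}$ be the event that $x_i,x_j$ are non-adjacent and $|W_{ij}|<t/q^{h-2}$. To bound its probability, first reveal $x_i$ and $x_j$. They form a light pair with probability at most $4/t$, since $\binom{|U|}{2}\ge |U|^2/4$. If they are non-adjacent and not light, then $X=N(x_i)\cap N(x_j)$ has more than $t$ elements. Now reveal the other $h-2$ vertices $x_\ell$ one at a time, each time replacing $X$ by $X\setminus N[x_\ell]$, so that we end with $X=W_{ij}$. For $\mathcal{E}_{ij}$ to occur, some $x_\ell$ must swallow the current set $X$. Until this first happens we have $|X|\ge t/q^{h-2}\ge q$, and each new vertex is uniform among at least $|U|-h\ge t/2$ vertices. So by Lemma~\ref{lem:swallow}, each step is the first to swallow $X$ with probability at most $2s/t$. Hence
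\[
\sum_{i<j}\mathbb{P}[\mathcal{E}_{ij}]\le \binom h2\frac{4+2hs}{t}\le\frac{2h^3s}{t}<\frac{q^h}{t},
\]
where the last step uses $h^3\le 3^h$ and $2s<s^h$.

Comparing with \eqref{eq:independent}, we find an outcome in which $\{x_1,\dots,x_h\}$ is independent and no $\mathcal{E}_{ij}$ occurs. Then each $W_{ij}$ has size at least $t/q^{h-2}\ge q^{\binom h2}$, so Lemma~\ref{lem:transversal} gives distinct, pairwise non-adjacent vertices $w_{ij}\in W_{ij}$. Together with $x_1,\dots,x_h$ they induce the $1$-subdivision of $K_h$, a contradiction.
\end{proof}

\section{Random branch vertices}\label{sec:sample}

We now turn light pairs into an induced $1$-subdivision. Here is the idea, ignoring factors of $t$. We may assume that the graph has $n$ vertices, minimum degree $d$ and at most $dn$ edges. Then about $nd^2$ light pairs have a common neighbour of degree $O(d)$, which we call a midpoint. If we sample vertices at a rate well above $d^{-2}$, many more of these pairs survive than vertices. On the other hand, a midpoint has $O(d)$ neighbours, each the midpoint of $O(d^2)$ pairs. So at a rate below $d^{-3/2}$, the midpoints of disjoint surviving pairs are rarely adjacent. Adjacent midpoints of pairs that share a vertex form a triangle with that vertex, and we control such triangles by counting light pairs once more.

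\begin{theorem}\label{thm:sample}
Let $t\ge2$, and let $G$ be a graph in which every set $U$ of at least $t$ vertices contains at least $|U|^2/t$ pairs that are $t$-light. If $d(G)\ge t^8$, then $G$ contains an induced $1$-subdivision of a graph with average degree at least $t/2^{11}$.
\end{theorem}

\begin{proof}
Let $d$ be the largest minimum degree of an induced subgraph of $G$. Repeatedly delete a vertex of degree at most $d$, directing its remaining edges away from it. This orients $G$ so that every out-neighbourhood $N^+(v)$ has size at most $d$. In particular $d\ge d(G)/2\ge t^8/2$. A light pair stays light in any induced subgraph containing it, so we may replace $G$ by an induced subgraph of minimum degree $d$, keeping the orientation. Let $n=|G|$, and let $A$ be the set of vertices of degree at most $4d$. Since $e(G)\le dn$, we have $|A|\ge n/2$.

\begin{claim}\label{cl:count}
Let $Y\subseteq V(G)$ and $m\ge t$, and for each $y\in Y$ let $U_y\subseteq N(y)$ have size at least $m$. Then at least $|Y|m^2/t^2$ light pairs are contained in some $U_y$.
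\end{claim}

\begin{proof}
Each $U_y$ contains at least $m^2/t$ light pairs. A light pair has at most $t$ common neighbours, so it is contained in $U_y$ for at most $t$ vertices $y$.
\end{proof}

Put $D=4t\sqrt d$. For $a\in A$, let $S_a=\{x\in N(a): |N(x)\cap N(a)|\le D\}$.

\begin{claim}\label{cl:triangles}
$|S_a|\ge d/2$ for every $a\in A$.
\end{claim}

\begin{proof}
Apply Claim~\ref{cl:count} with $Y=N(a)\setminus S_a$, $U_y=N(y)\cap N(a)$ and $m=D$. It gives at least $16d|Y|$ pairs inside $N(a)$. There are at most $\binom{4d}{2}\le 8d^2$ such pairs, so $|Y|\le d/2$, while $|N(a)|\ge d$.
\end{proof}

Let $J$ be the graph on $V(G)$ whose edges are the light pairs contained in some $S_a$ with $a\in A$. By Claims~\ref{cl:count} and~\ref{cl:triangles}, and since $d/2\ge t$,
\begin{equation}\label{eq:J}
e(J)\ge \frac{|A|(d/2)^2}{t^2}\ge\frac{nd^2}{8t^2}.
\end{equation}
For each edge $e$ of $J$, fix a vertex $a_e\in A$ with $e\subseteq S_{a_e}$, and call it the \emph{midpoint} of $e$. Neighbourhoods will always be taken in $G$.

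Form $B\subseteq V(G)$ by including each vertex independently with probability $\rho=1/(32dD)$. Call an edge $e=xy$ of $J[B]$ \emph{good} if
\begin{enumerate}[(i)]
\item\label{it:vertices} $B$ contains no vertex of $N[a_e]\cup N^+(x)\cup N^+(y)$ other than $x$ and $y$, and
\item\label{it:midpoints} no edge $f$ of $J[B]$ has $a_f\in N(a_e)$.
\end{enumerate}

\begin{claim}\label{cl:good}
Each edge $e=xy$ of $J$ is a good edge of $J[B]$ with probability at least $\rho^2/2$.
\end{claim}

\begin{proof}
Condition on $x,y\in B$. The set in \ref{it:vertices} has at most $6d+1\le 7d$ vertices, so \ref{it:vertices} fails with probability at most $7d\rho$. For \ref{it:midpoints}, we count the edges $f$ of $J$ with $a_f\in N(a_e)$, noting that $e$ is not one of them.

If $f$ is disjoint from $e$, there are at most $4d$ choices for $a_f$, and then at most $8d^2$ choices for $f\subseteq N(a_f)$. Each such $f$ lies in $B$ with probability $\rho^2$.

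If $f$ has exactly one end $z$ in $e$, then $a_f\in N(z)\cap N(a_e)$ and $z\in S_{a_e}$. So there are two choices for $z$, at most $D$ for $a_f$, and at most $4d$ for the other end of $f$. Each such $f$ lies in $B$ with probability $\rho$.

Therefore $e$ fails to be good with conditional probability at most
\[
7d\rho+32d^3\rho^2+8dD\rho=\frac{7}{32D}+\frac{1}{512t^2}+\frac14<\frac12.\qedhere
\]
\end{proof}

Let $F$ be the graph formed by the good edges and their ends. By Claim~\ref{cl:good}, \eqref{eq:J} and $\sqrt d>t^4/2$,
\[
\mathbb{E}[e(F)]\ge\frac{\rho^2}{2}\cdot\frac{nd^2}{8t^2}=\frac{\sqrt d}{2^{11}t^3}\,\rho n>\frac{t}{2^{12}}\,\mathbb{E}[|B|].
\]
Fix an outcome with $e(F)>t|B|/2^{12}$. Then $F$ is non-empty and $d(F)\ge t/2^{11}$.

It remains to check that $V(F)$ and the midpoints of the edges of $F$ induce the $1$-subdivision of $F$ in $G$. For each edge $e$ of $F$, condition \ref{it:vertices} gives $a_e\notin B$ and $N(a_e)\cap B=e$. In particular these midpoints are distinct, and by \ref{it:midpoints} they are pairwise non-adjacent. Finally, suppose that $x,z\in V(F)$ are adjacent in $G$, say with $z\in N^+(x)$. Take a good edge $xy$. Then \ref{it:vertices} forces $z=y$, which is impossible because light pairs are non-adjacent. So $V(F)$ is independent in $G$, as required.
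\end{proof}

\section{Induced subdivisions}\label{sec:subdivisions}

To finish we need a weak form of Mader's theorem. It has a short inductive proof, for which see \cite[Chapter~3]{Diestel}.

\begin{lemma}[Mader \cite{Mader}]\label{lem:mader}
Every graph with average degree at least $2^{h^2}$ has a subgraph that is a subdivision of $K_h$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A $K_{1,1}$-subgraph-free graph has no edges, so we may assume $s\ge2$. Let $t=(3s)^{h^2}$, and let $G$ be $K_{s,s}$-subgraph-free with $d(G)\ge t^8$. By Theorems~\ref{thm:light} and~\ref{thm:sample}, $G$ contains an induced $1$-subdivision of a graph $F$, where either $F=K_h$ or
\[
d(F)\ge t/2^{11}\ge 2^{h^2}\cdot 3^9/2^{11}>2^{h^2}.
\]
In either case, using Lemma~\ref{lem:mader} in the second, $F$ has a subgraph $T$ that is a subdivision of $H$. The vertices of $T$, together with the vertices subdividing the edges of $T$, induce the $1$-subdivision of $T$ in $G$. This is a proper subdivision of $H$.
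\end{proof}

For completeness, we recall how the colouring result is deduced in \cite{BBCD}.

\begin{proof}[Proof of Corollary~\ref{cor:chi}]
Let $G$ have clique number $\omega$ and no induced subdivision of $K_{k,\ell}$. Put $m=\max\{k,\ell\}$ and $s=(\omega+m)^m$. By the Erd\H{o}s--Szekeres bound $R(\omega+1,m)\le\binom{\omega+m-1}{m-1}$ on Ramsey numbers \cite{ES}, every set of $s$ vertices of $G$ contains an independent set of size $m$. A $K_{s,s}$ subgraph would therefore yield an induced $K_{k,\ell}$, so there is none. By Theorem~\ref{thm:main} with $h=\max\{k+\ell,3\}$, every induced subgraph of $G$ has a vertex of degree less than $(3s)^{8h^2}$. Greedy colouring now uses at most $(3s)^{8h^2}$ colours, and this is a polynomial in $\omega$.
\end{proof}

\end{document}
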